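# Strategic Linear Regression with $p$-Norm and Monotone-Norm Social Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study linear regression with $d$ parameters when each label is reported by an agent who wants the model to be accurate at her own data point. The best approximation ratio of a strategyproof mechanism is known for the constant model, and it was recently determined for least squares. For $d\ge2$ and the other $p$-norms of the residuals with $p>1$, it has remained unknown.

We show that least absolute deviations, with weights computed from the features, is optimal or nearly optimal for all of these objectives.

- For every monotone norm, suitable weights give a group-strategyproof mechanism with ratio less than $d+3$, for any number of agents. No strategyproof mechanism can guarantee less than $d+1$ for all such norms.
- For every $p\in[1,\infty]$, the optimal ratio is exactly $(d+1)^{1-1/p}$, even if randomization over strategyproof mechanisms is allowed. This contains the results of Feigenbaum, Sethuraman and Ye (constant model) and of Huang et al. ($p=2$) on single-peaked preferences.
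- For vector-valued labels, we obtain ratios that do not depend on the dimension of the labels. This extends the guarantees of Gravin and Jia and of Hastings for the coordinate-wise median to regression.

## 1 Introduction

Regression models are often fitted to data supplied by people who are affected by the fit. In the standard model of this situation, each of $n$ agents has a public feature vector $a_i\in\mathbb R^d$ and a private label $y_i$. She wants the prediction at $a_i$ to be close to $y_i$ (Perote and Perote-Peña, 2004; Dekel et al., 2010; Chen et al., 2018). Least squares rewards her for exaggerating. The goal is therefore a *strategyproof* mechanism, which makes truthful reporting a dominant strategy without payments and loses as little accuracy as possible.

That loss depends on how the residuals are aggregated. For their sum, nothing is lost, because least absolute deviations (LAD) is itself strategyproof (Dekel et al., 2010). A designer who cares about badly served agents may prefer the largest residual, a $p$-norm, the sum of the $k$ largest residuals, or the worst average over several groups. We summarize what is known about such objectives.

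**The constant model.** When $d=1$ and all features are equal, the problem is facility location on a line. Feldman and Wilf (2013) treated the sum of squares and asked about general $p$-norms. Feigenbaum et al. (2017) showed that the median achieves $2^{1-1/p}$ and that no deterministic strategyproof mechanism does better.

**Least squares ($p=2$).** Chen et al. (2018) placed the optimal ratio for the squared error between $2$ and $n$. Huang et al. (2026) recently proved that it equals $d+1$, which is $\sqrt{d+1}$ for the Euclidean norm of the residuals.

**Other objectives.** Comparing norms turns the results above into ratios of $n^{1-1/p}$ and $\sqrt{d+1}\cdot n^{|1/2-1/p|}$. Both grow with the number of agents. To our knowledge, the following common generalization of the questions of Feldman and Wilf and of Chen et al. was unresolved for every $d\ge2$ and every $p\notin\{1,2\}$.

> **Question.** What is the optimal approximation ratio of strategyproof linear regression with $d$ parameters under the $p$-norm social cost? What can be guaranteed for an arbitrary monotone norm?

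Our approach comes from the analysis of the coordinate-wise median by Hastings (2026), which rests on two ideas. First, testing costs against a nonnegative dual vector turns the sign balance of a median into a bound for a whole class of norms. Second, sharp constants follow from letting agents on one side of the median offset agents on the opposite side. We carry both ideas over to regression.

### 1.1 Our Contributions

**A nearly optimal ratio for every monotone norm.** We begin with the most general objectives. The norm need not be symmetric.

**Theorem 1.** *For every choice of features in $\mathbb R^d$ and every monotone norm $\varphi$ on $\mathbb R^n$, there is a deterministic group-strategyproof mechanism $\mathcal M$ with*
$$\alpha_\varphi(\mathcal M)\le 1+\frac{d+\sqrt{d^2+8d}}{2}<d+3 .$$

For $d=1$ the bound is $3$, the constant in Hastings's theorem. His dual vector appears only in the analysis and is chosen once the error of the mechanism is known. In regression, the mechanism has to prepare for every possible error. We therefore build its weights from a family of dual vectors, supplied by John's theorem.

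**The exact ratio for $p$-norms.** Our main result answers the first part of the question.

**Theorem 2.** *For every choice of features in $\mathbb R^d$ and every $p\in[1,\infty]$, there is a deterministic group-strategyproof mechanism $\mathcal M$ with $\alpha_p(\mathcal M)\le(d+1)^{1-1/p}$.*

**Theorem 3.** *For every $d\ge1$, there are features for $d+1$ agents on which every universally strategyproof mechanism $\mathcal M$ has $\alpha_p(\mathcal M)\ge(d+1)^{1-1/p}$ for every $p\in[1,\infty]$.*

The case $p=\infty$ shows that Theorem 1 is within an additive $2$ of the best bound valid for all monotone norms. Theorems 1 and 2 also hold when the coefficients are restricted to a closed convex set.

In regression, the agents cannot in general be matched into opposite pairs. With Lewis weights, however, their sign balance yields two moment constraints on a single random variable. These constraints are enough to do the offsetting without loss.

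**Labels of any dimension.** Finally, we allow labels in $\mathbb R^m$ and measure each agent's cost by a monotone norm $\psi$.

**Theorem 4.** *For all features in $\mathbb R^d$, all $m\ge1$, and all monotone norms $\varphi$ on $\mathbb R^n$ and $\psi$ on $\mathbb R^m$, there is a deterministic strategyproof mechanism with ratio at most $2d+1$. If $\varphi=\ell_p$ and $\psi=\ell_q$, its ratio is at most $1+2d^{\,1-1/\max(p,q)}$.*

### 1.2 Related Work

**Closest work.** The optimal ratio for $p=2$ is due to Huang et al. (2026), including optimality among universally strategyproof mechanisms. We claim no novelty for that case. They also show that strategyproofness in expectation, with absolute individual loss, permits the ratio $2-1/(\lceil d/2\rceil+1)$ for the squared error. We do not study that weaker requirement.

**Strategyproof regression.** Dekel et al. (2010) proved that LAD is group strategyproof, and Chen et al. (2018) extended this to weighted LAD. The mechanism family is theirs. Our contribution is the choice of weights and the analysis. Hossain and Shah (2020) study the equilibria of manipulable regression rules.

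**Median mechanisms.** Moulin (1980) characterized strategyproof rules on the line. Gravin and Jia (2025) proved a dimension-free guarantee for the coordinate-wise median under the sum of distances, and Hastings (2026) extended it to monotone symmetric norms.

**Reweighting.** We use the ellipsoids of John (1948) and Lewis (1978, 1979). Replacing a norm by a better conditioned one, at a loss polynomial in $d$, is a standard step in regression algorithms (Dasgupta et al., 2009; Cohen and Peng, 2015). Section 6 is close to that tradition. The constants in Theorems 1 and 2 need further arguments.

## 2 Preliminaries

### 2.1 Notation and Terminology

The features $a_1,\dots,a_n$ span $\mathbb R^d$ and form the rows of a matrix $A$. An intercept, if present, counts among the $d$ parameters. We identify a model with its vector of predictions, which lies in $L=\{A\beta:\beta\in\mathbb R^d\}$. The feasible models form a nonempty closed convex set $\mathcal F\subseteq L$. Ordinary regression is the case $\mathcal F=L$, and our lower bound uses only this case.

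A deterministic mechanism maps reports $y\in\mathbb R^n$ to predictions $\mathcal M(y)\in\mathcal F$. Following Chen et al. (2018), agent $i$ has a *single-peaked* preference over her prediction: she becomes strictly worse off as it moves away from $y_i$ in either direction.

**Definition.** A mechanism is *strategyproof* if no agent, whatever her single-peaked preference, can gain by misreporting. It is *group strategyproof* if no coalition can misreport so that some member gains and no member loses. A *universally strategyproof* mechanism is a distribution over deterministic strategyproof mechanisms that does not depend on the reports.

**Approximation ratio.** We write $|v|$ for the vector of absolute values of $v$. A norm $\varphi$ is *monotone* if $|v|\le|v'|$ implies $\varphi(v)\le\varphi(v')$. The ratio $\alpha_\varphi(\mathcal M)$ is the least $\alpha$ such that
$$\mathbb E\,\varphi\big(y-\mathcal M(y)\big)\le\alpha\cdot\min_{z\in\mathcal F}\varphi(y-z)\qquad\text{for all }y .$$
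We write $\alpha_p$ when $\varphi=\ell_p$. If $\varphi$ is monotone and $\varphi^*$ is its dual norm, then changing the signs of $v$ gives
$$\langle|f|,|v|\rangle\le\varphi^*(f)\,\varphi(v).\tag{1}$$

### 2.2 Weighted Least Absolute Deviations

Call $w\in\mathbb R^n_{\ge0}$ *admissible* if $\langle w,|u|\rangle>0$ for every nonzero $u\in L$. For admissible $w$, the minimizers of
$$\sum_{i=1}^n w_i|y_i-z_i|\qquad\text{over }z\in\mathcal F$$
form a nonempty compact convex set. The mechanism $\mathcal M_w$ returns the minimizer of least Euclidean norm. Our weights will depend on $A$ and $\varphi$, but never on the reports.

**Lemma 5** (Dekel et al., 2010; Chen et al., 2018). *The mechanism $\mathcal M_w$ is group strategyproof.*

Appendix A contains a short proof.

**Residuals.** Fix $y$, let $z=\mathcal M_w(y)$, and let $z^*\in\mathcal F$ be optimal for the objective at hand. Throughout, we put
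$$r=y-z,\qquad e=y-z^*,\qquad u=z-z^*\in L,$$
so that $e=r+u$. Our task is to bound $\varphi(r)$ in terms of $\varphi(e)$.

**Lemma 6** (Balance). *There is $s\in[-1,1]^n$ with $s_ir_i=|r_i|$ for all $i$ and $\sum_i w_is_iu_i\ge0$. Moreover, $\langle w,|r|\rangle\le\langle w,|e|\rangle$.*

*Proof.* The subgradients of the LAD objective at $z$ are the vectors $(-w_is_i)_i$ with $s\in[-1,1]^n$ and $s_ir_i=|r_i|$. Since $z$ is a minimizer over a convex set, one of them has nonnegative inner product with $z^*-z=-u$. The last claim compares the objective at $z$ and at $z^*$. ∎

## 3 Monotone Norm Objectives

We use the following form of John's theorem (John, 1948; see Ball, 1997).

**Lemma 7.** *Let $(L,\varphi)$ be a $d$-dimensional normed space. There are finitely many linear functionals $f_j$ of dual norm at most $1$, and numbers $c_j>0$ with $\sum_jc_j=d$, such that $\varphi(u)^2\le\sum_jc_jf_j(u)^2$ for all $u\in L$.*

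The right-hand side is the quadratic form of the largest ellipsoid inside the unit ball, and the $f_j$ come from its contact points.

By the Hahn–Banach theorem, we may regard each $f_j$ as a vector in $\mathbb R^n$ with $\varphi^*(f_j)\le1$. We choose the weights
$$w=\sum_jc_j|f_j| .$$
They are admissible, since $\langle w,|u|\rangle=0$ forces $f_j(u)=0$ for all $j$.

*Proof of Theorem 1.* The mechanism $\mathcal M_w$ is group strategyproof by Lemma 5. Put
$$E=\varphi(e),\qquad U=\varphi(u),\qquad x_j=|\langle f_j,u\rangle|,\qquad N_j=\langle|f_j|,|r|\rangle .$$
Lemma 6 and (1) give
$$\sum_jc_jN_j=\langle w,|r|\rangle\le\langle w,|e|\rangle=\sum_jc_j\langle|f_j|,|e|\rangle\le dE .\tag{2}$$

We have two bounds on each $x_j$. Since $\varphi^*(f_j)\le1$, we have $x_j\le U$. Since $|u|\le|e|+|r|$, we also have $x_j\le E+N_j$. Together they imply
$$x_j^2-E^2=(x_j-E)(x_j+E)\le N_j(U+E).$$
We multiply by $c_j$, sum over $j$, and apply Lemma 7 and (2):
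$$U^2\le\sum_jc_jx_j^2\le dE^2+dE(U+E)=dEU+2dE^2 .$$
Hence $U\le\frac12\big(d+\sqrt{d^2+8d}\big)E$. The theorem follows from $\varphi(r)\le E+U$ and $d^2+8d<(d+4)^2$. ∎

**Remark.** Unlike in facility location, the mechanism must depend on the norm. Take $d=1$ and an integer $k\ge1$. One agent has feature $1$ and label $1$, and $k^2$ agents have feature $1/k$ and label $0$. The optimal $\ell_1$ cost is at most $1$, and the optimal $\ell_\infty$ cost is at most $1/k$. A coefficient with $|\beta|\ge\frac12$ has $\ell_1$ cost at least $k/2$. Any other coefficient has $\ell_\infty$ cost at least $\frac12$. So no model is better than a $(k/2)$-approximation for both objectives.

## 4 A Program for $p$-Norm Social Costs

To obtain exact constants, we need weights under which the features are isotropic. The next lemma is Lewis's determinant argument. We prove it in Appendix A for general monotone norms, which Section 6 also needs. Applying an invertible linear map to all features does not change $L$.

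**Lemma 8.** *Let $\varphi$ be a monotone norm. After an invertible linear change of the features, and with $h_i=\|a_i\|_2$, there is $w\in\mathbb R^n_{\ge0}$ such that*
$$\varphi(h)=1,\qquad\varphi^*(w)\le d,\qquad\langle w,h\rangle=d,\qquad\sum_{i:h_i>0}\frac{w_i}{h_i}\,a_ia_i^{\top}=I_d .$$

For $u=A\Delta$ we have $|u_i|\le h_i\|\Delta\|_2$, and so
$$\|\Delta\|_2^2=\sum_{i:h_i>0}\frac{w_i}{h_i}u_i^2\le\|\Delta\|_2\,\langle w,|u|\rangle .\tag{3}$$
In particular, $w$ is admissible. The numbers $\pi_i=w_ih_i/d$ form a probability distribution on the agents.

Now let $\varphi=\ell_p$. The first three conclusions of Lemma 8 force equality in Hölder's inequality. This has the following consequences.

- If $p<\infty$, then $\pi_i=h_i^p$ for all $i$.
- If $p=\infty$, then $h_i\le1$ for all $i$, with equality whenever $\pi_i>0$.

We analyze $\mathcal M_w$ for these weights. Write $u=A\Delta$. If $\Delta=0$, the mechanism is optimal. Otherwise, we multiply $r,e,u,\Delta$ by a common positive factor so that $\|\Delta\|_2=d$. This preserves the conclusions of Lemma 6.

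Draw an agent $I$ and a sign $\sigma\in\{-1,1\}$ with
$$\Pr[I=i,\ \sigma=\pm1]=\pi_i\cdot\frac{1\pm s_i}{2},$$
and define
$$\rho=\frac{|r_I|}{h_I},\qquad g=\frac{\sigma u_I}{h_I}.$$
If $r_I\ne0$, then $\sigma=s_I$ is the sign of $r_I$. Thus $\sigma r_I=|r_I|$ always holds, and
$$|e_I|/h_I=|\rho+g| .\tag{4}$$
Agents with $g>0$ are worse off at $z^*$ than at $z$. Only agents with $g<0$ can be better off.

Lemma 6 gives $\mathbb E g=\frac1d\sum_iw_is_iu_i\ge0$. The equality in (3) gives $\mathbb Eg^2=\|\Delta\|_2^2/d=d$. We also have $|g|\le\|\Delta\|_2=d$. For $p<\infty$ and $\lambda\in(0,1]$, the pair $(\rho,g)$ is therefore feasible for the program
$$\begin{aligned}\min\quad&\mathbb E\big[\,|\rho+g|^p-\lambda^p\rho^p\,\big]\\ \text{s.t.}\quad&\rho\ge0,\quad|g|\le d,\quad\mathbb Eg\ge0,\quad\mathbb Eg^2=d .\end{aligned}\tag{5}$$

By (4) and $\pi_i=h_i^p$, its objective value is $\sum_{i:h_i>0}\big(|e_i|^p-\lambda^p|r_i|^p\big)$. Agents with $h_i=0$ have $r_i=e_i$. So if the value of (5) is nonnegative, then $\alpha_p(\mathcal M_w)\le1/\lambda$.

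## 5 $p$-Norm Social Costs for Scalar Labels

### 5.1 Offsetting Opposite Signs

An agent with $g<0$ can make a large negative contribution to (5). We show that the agents with $g>0$ always make up for it. The constraints of the program imply
$$\mathbb E\big[(g-1)(g+d)\big]=(d-1)\,\mathbb Eg\ge0 .\tag{6}$$
A quadratic of this kind also underlies the variance bound of Bhatia and Davis (2000). We bound each agent's contribution from below by a nonnegative combination of $g$ and this quadratic.

**Lemma 9.** *For all $p\in[1,\infty)$, $\rho\ge0$ and $t\in[-d,d]$,*
$$|\rho+t|^p-(d+1)^{1-p}\rho^p\ \ge\ t+\frac{p-1}{d+1}\,(t-1)(t+d).$$

*Proof.* We distinguish the two signs of $t$.

**Case 1: $t\le0$.** We have $\rho\le|\rho+t|+d\cdot(|t|/d)$. Applying convexity to these $d+1$ summands gives
$$(d+1)^{1-p}\rho^p\le|\rho+t|^p+d\,(|t|/d)^p\le|\rho+t|^p+|t| ,$$
where the last step uses $|t|\le d$. So the left-hand side is at least $t$. This suffices because $(t-1)(t+d)\le0$.

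**Case 2: $t>0$.** Since $(\rho+t)^p\ge\rho^p+t^p$, the left-hand side is at least
$$t^p=t\exp\big((p-1)\ln t\big)\ge t+(p-1)\,t\ln t .$$
It remains to show that
$$k(t):=\ln t-\frac{(t-1)(t+d)}{(d+1)t}$$
is nonnegative on $(0,d]$. We have $k(1)=0$ and
$$k'(t)=\frac{(t-1)(d-t)}{(d+1)t^2}.$$
Thus $k$ is nonincreasing on $(0,1]$ and nondecreasing on $[1,d]$, as required. ∎

Equality holds at $(\rho,t)=(d+1,-d)$ and at $(\rho,t)=(0,1)$. In the extremal configuration, one agent is offset by $d$ agents of the opposite sign. For $d=1$, this is the opposite pair of Feigenbaum et al. (2017) and Hastings (2026).

### 5.2 Approximation Ratio

*Proof of Theorem 2.* We use $\mathcal M_w$ with the weights of Lemma 8. It is group strategyproof by Lemma 5.

Let $p<\infty$ and $\lambda=(d+1)^{1/p-1}$. Take expectations in Lemma 9 with $t=g$. By $\mathbb Eg\ge0$ and (6), the value of (5) is nonnegative. Hence $\alpha_p(\mathcal M_w)\le(d+1)^{1-1/p}$.

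Let $p=\infty$. We claim that $g\ge1$ with positive probability. Otherwise $(g-1)(g+d)\le0$ almost surely, and (6) forces $g=-d$ almost surely. This contradicts $\mathbb Eg\ge0$. Since $h_I=1$, the claim and (4) give $\|e\|_\infty\ge1$. We also have $\|u\|_\infty\le\|\Delta\|_2=d$. Therefore
$$\|r\|_\infty\le\|e\|_\infty+d\le(d+1)\|e\|_\infty .\qquad∎$$

### 5.3 Lower Bound

We need one consequence of strategyproofness, familiar from Moulin (1980) and Chen et al. (2018). Let $\mathbf 1_i$ be the $i$th standard basis vector.

**Lemma 10.** *Let $\mathcal M$ be deterministic and strategyproof. If $\mathcal M(y)_i<y_i$, then $\mathcal M(y+k\mathbf 1_i)_i=\mathcal M(y)_i$ for all $k\ge0$. The same holds for $k\le0$ if $\mathcal M(y)_i>y_i$.*

*Proof.* By symmetry, it suffices to prove the first claim. Let $t=\mathcal M(y)_i$ and $t'=\mathcal M(y+k\mathbf 1_i)_i$. If $t'<t$, an agent with peak $y_i+k$ gains by reporting $y_i$. If $t'>t$, consider an agent with peak $y_i$ whose cost for the prediction $x$ is $\max\{y_i-x,\ \eta(x-y_i)\}$. For small $\eta>0$, she gains by reporting $y_i+k$. ∎

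*Proof of Theorem 3.* Let $n=d+1$. Take the features $\mathbf 1_1,\dots,\mathbf 1_d$ and $-(\mathbf 1_1+\dots+\mathbf 1_d)$, so that $L=\{z:\sum_iz_i=0\}$. If the labels sum to $S>0$, then so do the residuals of every model. Spreading the residuals evenly is optimal and costs $S\,n^{1/p-1}$. We construct a random profile on which every deterministic strategyproof mechanism usually gives some agent a residual of almost $S$.

Fix integers $J,K\ge2$ and put $B=JK^J$. Let $X_1,\dots,X_d$ be independent and uniform on $\{1,\dots,B\}$. For $j=0,\dots,J$, define
$$Y_j=\Big(X_1,\dots,X_d,\ K^j-\sum_{i\le d}X_i\Big).$$
For $j\ge1$, put $k_j=K^j-K^{j-1}$. For every $i$, the profiles $Y_{j-1}+k_j\mathbf 1_i$ and $Y_j$ have the same sum. Their first $d$ coordinates differ by a shift of at most one $X_i$. So their distributions are within total variation distance $k_j/B\le1/J$.

Fix a deterministic strategyproof mechanism, and let $r(y)$ be its residual vector. By Lemma 10, $r_i(y)>0$ implies $r_i(y+k_j\mathbf 1_i)>k_j$. Therefore
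$$\Pr\big[r_i(Y_j)>k_j\big]\ge\Pr\big[r_i(Y_{j-1})>0\big]-\frac1J .\tag{7}$$

Let $F_j\in[0,n]$ be the expected number of positive residuals at $Y_j$. Let $\mathcal E_j$ be the event that no residual at $Y_j$ exceeds $k_j$. Some residual is always positive, so
$$\mathbb 1[\mathcal E_j]\le\#\{i:r_i(Y_j)>0\}-\#\{i:r_i(Y_j)>k_j\}.$$
Taking expectations and applying (7) gives $\Pr[\mathcal E_j]\le F_j-F_{j-1}+n/J$. The sum over $j$ telescopes, so $\sum_{j=1}^J\Pr[\mathcal E_j]\le2n$.

Now choose $j$ uniformly from $\{1,\dots,J\}$. With probability at least $1-2n/J$, some residual at $Y_j$ exceeds $(1-1/K)K^j$. The expected ratio of the mechanism's cost to the optimum is thus at least
$$\Big(1-\frac{2n}{J}\Big)\Big(1-\frac1K\Big)\,n^{1-1/p}.$$
The distribution of the profile does not depend on the mechanism. The same bound therefore holds for every universally strategyproof mechanism, and some profile in the finite support attains it. Letting $J,K\to\infty$ completes the proof. ∎

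**Models with an intercept.** For $p<\infty$, requiring an intercept does not improve the worst-case ratio. Place $N$ agents at each of the $d$ vertices of a simplex in $\mathbb R^{d-1}$ and $\lceil d^pN\rceil$ agents at its centroid. Append the feature $1$ to every agent.

Consider profiles that are constant on each of these $d+1$ groups. Multiply the label and the prediction of the centroid group by $-d$. The feasible predictions then become $\{z\in\mathbb R^{d+1}:\sum_iz_i=0\}$. The $p$th power of the social cost lies between $N\|r\|_p^p$ and $(N+1)\|r\|_p^p$, where $r\in\mathbb R^{d+1}$ is the vector of rescaled group residuals.

Lemma 10 holds for a whole group, because its members share a prediction and can be moved one at a time. The proof above used no other property of the mechanism. It therefore gives the lower bound $\big(\frac{N}{N+1}\big)^{1/p}(d+1)^{1-1/p}$, and we let $N\to\infty$.

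**Distance costs.** Lemma 10 uses asymmetric preferences. For deterministic group-strategyproof mechanisms, the bound of Theorem 3 holds even if every agent's cost is $|y_i-z_i|$. To see this, use the same features, take $y\notin L$ and $z=\mathcal M(y)$, and pick $i$ with $y_i\ne z_i$. At the profile $(y_i,z_{-i})$, the other agents can obtain their peaks by jointly reporting $y_{-i}$. They must therefore obtain their peaks when truthful. Agent $i$ then bears the entire residual, and the ratio is $(d+1)^{1-1/p}$.

## 6 Social Costs for Labels in $\mathbb R^m$

Each agent now has a label $y_i\in\mathbb R^m$ and incurs the cost $\psi(y_i-z_i)$. Strategyproofness refers to this cost. A model consists of one element of $\mathcal F$ for each coordinate, and the social cost is $\varphi$ applied to the vector of individual costs.

Our mechanism runs $\mathcal M_w$ separately on each coordinate, with the weights that Lemma 8 provides for $\varphi$. For the constant model and symmetric $\varphi$, equal weights satisfy Lemma 8, and the mechanism is a coordinate-wise median.

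*Proof of Theorem 4.* By Lemma 5, truthful reporting minimizes an agent's absolute residual in every coordinate. Since $\psi$ is monotone, the mechanism is strategyproof.

Let $C$ be the optimal social cost. Define $r_{ik},e_{ik},u_{ik}$ as before for each coordinate $k$. By the triangle inequality, the cost of the mechanism is at most $C+\varphi\big((\psi(u_i))_i\big)$.

Put $E_k=\sum_iw_i|e_{ik}|$. The triangle inequality for $\psi$, together with (1), gives
$$\psi(E_1,\dots,E_m)\le\sum_iw_i\,\psi(e_i)\le dC .\tag{8}$$
Lemma 6 and (3), applied to coordinate $k$, give
$$\sum_iw_i|u_{ik}|\le2E_k\qquad\text{and}\qquad|u_{ik}|\le2h_iE_k .\tag{9}$$
By (8) and (9), $\psi(u_i)\le2dC\,h_i$. Since $\varphi(h)=1$, the ratio is at most $2d+1$.

Now let $\varphi=\ell_p$, $\psi=\ell_q$ and $t=\max(p,q)$. We may assume $t<\infty$, since the case $t=\infty$ is the bound just proved. Agents with $h_i=0$ have $u_i=0$, and we omit them. For the others, put $v_{ik}=|u_{ik}|/h_i$.

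By (9), $v_{ik}\le2E_k$ and $\sum_i\pi_iv_{ik}\le2E_k/d$. Hence $\sum_i\pi_iv_{ik}^t\le(2E_k)^t/d$. Recalling that $\pi_i=h_i^p$, we obtain
$$\begin{aligned}\Big(\sum_i\|u_i\|_q^p\Big)^{1/p}&=\Big(\sum_i\pi_i\|v_i\|_q^p\Big)^{1/p}\\&\le\Big(\sum_i\pi_i\|v_i\|_q^t\Big)^{1/t}&&\text{(Jensen, as }t\ge p)\\&\le\Big(\sum_k\Big(\sum_i\pi_iv_{ik}^t\Big)^{q/t}\Big)^{1/q}&&\text{(Minkowski, as }t\ge q)\\&\le2d^{-1/t}\,\|(E_1,\dots,E_m)\|_q\\&\le2d^{\,1-1/t}\,C&&\text{(by (8)).}\end{aligned}$$
This proves the second bound. ∎

## 7 Conclusion

### 7.1 Discussion and Future Directions

We have determined the optimal ratio of strategyproof linear regression for every $p$-norm of the residuals. For general monotone norms, our answer is not exact: the best uniform guarantee lies in $[d+1,d+3)$. Is it $d+1$? A positive answer may require mechanisms other than weighted LAD.

Our lower bound covers universal strategyproofness on the single-peaked domain, and deterministic group strategyproofness with distance costs. We have not proved it for individual strategyproofness with distance costs alone. It also does not cover strategyproofness in expectation, under which Huang et al. (2026) obtain a constant ratio for least squares. For which other values of $p$ is a ratio independent of $d$ possible under that requirement?

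Finally, we have no matching lower bound for Theorem 4 when $q>p$. Is the exponent $1-1/q$ necessary once the labels have high dimension?

## A Proofs from Sections 2 and 4

### A.1 Proof of Lemma 5

Suppose that a coalition changes the profile from $y$ to $y'$ and that no member loses. Let $z=\mathcal M_w(y)$, $z'=\mathcal M_w(y')$ and $v=z'-z$. We show that $v=0$, so that no member gains.

For all sufficiently small $\varepsilon\in(0,1)$ and every agent $i$, we claim that
$$|y_i-z_i-\varepsilon v_i|+|y_i'-z_i'+\varepsilon v_i|\le|y_i-z_i|+|y_i'-z_i'| .\tag{10}$$
Outside the coalition, $y_i'=y_i$, and (10) follows from convexity. For a member with $v_i=0$, it is trivial. For a member with $v_i\ne0$, single-peakedness implies that $y_i-z_i$ is nonzero and has the sign of $v_i$. The first term then decreases by $\varepsilon|v_i|$, and the second increases by at most that amount.

The points $z+\varepsilon v$ and $z'-\varepsilon v$ lie in $\mathcal F$. Multiplying (10) by $w_i$ and summing shows that they minimize the LAD objectives for $y$ and $y'$, respectively. However,
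$$\|z+\varepsilon v\|_2^2+\|z'-\varepsilon v\|_2^2=\|z\|_2^2+\|z'\|_2^2-2\varepsilon(1-\varepsilon)\|v\|_2^2 .$$
This contradicts the tie-breaking rule unless $v=0$. ∎

### A.2 Proof of Lemma 8

Equip $(\mathbb R^d)^n$ with the norm $(x_i)_i\mapsto\varphi\big((\|x_i\|_2)_i\big)$. Its dual norm is $(v_i)_i\mapsto\varphi^*\big((\|v_i\|_2)_i\big)$. Since the features span $\mathbb R^d$, the function $\Phi(H)=\varphi\big((\|Ha_i\|_2)_i\big)$ is a norm on $d\times d$ matrices.

Choose $R$ to maximize $|\det R|$ subject to $\Phi(R)\le1$. Then $R$ is invertible and $\Phi(R)=1$. Replace each $a_i$ by $Ra_i$, and define $\Phi$ using the new features. Now $\varphi(h)=\Phi(I_d)=1$, and $|\det H|\le\Phi(H)^d$ for all $H$. In particular, for $\varepsilon>0$,
$$\det(I_d+\varepsilon H)\le\big(1+\varepsilon\Phi(H)\big)^d .$$
Letting $\varepsilon\to0$ gives $\operatorname{tr}H\le d\,\Phi(H)$.

The functional $(Ha_i)_i\mapsto\operatorname{tr}H$ thus has norm at most $d$ on a subspace of $(\mathbb R^d)^n$. By the Hahn–Banach theorem, there are vectors $v_i\in\mathbb R^d$ such that $w_i:=\|v_i\|_2$ satisfies $\varphi^*(w)\le d$ and
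$$\sum_i\langle v_i,Ha_i\rangle=\operatorname{tr}H\qquad\text{for all }H.$$
This identity says that $\sum_iv_ia_i^\top=I_d$. Taking traces,
$$d=\sum_i\langle v_i,a_i\rangle\le\langle w,h\rangle\le\varphi^*(w)\,\varphi(h)\le d .$$
Equality holds throughout. Hence $\langle w,h\rangle=d$, and $v_i=(w_i/h_i)\,a_i$ whenever $h_i>0$. Substituting into $\sum_iv_ia_i^\top=I_d$ completes the proof. ∎
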